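\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dO}{\partial\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\dn}{\partial_{\nu}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[A short proof of Umezu's uniqueness theorem]{A short proof of Umezu's uniqueness theorem for an indefinite superlinear boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Umezu proved that the Laplace equation with an indefinite superlinear boundary condition has a single curve of positive solutions, for a class of weights whose integral is negative and small. We give a short proof in all dimensions and for all subcritical exponents. Integration by parts shows that every positive solution is close to a small constant. One application of the implicit function theorem then gives existence, uniqueness, smoothness and the behavior at both ends of the curve. No variational method, blow-up argument, Liouville theorem, bifurcation theorem or spectral analysis of the linearization is used.
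\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\mathbb{R}^N$, $N\geq1$, be a smooth bounded domain with outer unit normal $\nu$. This paper concerns the problem
\begin{align}\label{pr:v}
\begin{cases}
-\Delta v=0 & \mbox{ in }\Omega,\\
\dn v=\lambda g(x)(v+v^p) & \mbox{ on }\dO,
\end{cases}
\end{align}
with a parameter $\lambda>0$, a sign changing weight $g\in C^{1+\theta}(\dO)$, $0<\theta<1$, and an exponent satisfying
\begin{align}\label{sub}
p>1,\qquad (N-2)p<N.
\end{align}
The function $w=\lambda^{1/(p-1)}v$ solves
\begin{align}\label{pr:w}
\begin{cases}
-\Delta w=0 & \mbox{ in }\Omega,\\
\dn w=g(x)(\lambda w+w^p) & \mbox{ on }\dO,
\end{cases}
\end{align}
and we work with this form, allowing $\lambda\in\mathbb{R}$. By a \emph{positive solution} we mean a nonnegative solution $w\in C^2(\cO)$ other than zero. Hopf's lemma gives $w>0$ in $\cO$. For $\int_{\dO}g<0$, let $\lambda_1(g)$ be the positive principal eigenvalue, that is, the smallest positive eigenvalue, of
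\begin{align}\label{epr}
-\Delta\varphi=0\ \mbox{ in }\Omega,\qquad \dn\varphi=\lambda g(x)\varphi\ \mbox{ on }\dO.
\end{align}

Put $\Gamma_+=\{x\in\dO:g(x)>0\}$ and $\Gamma_{-,0}=\dO\setminus\Gamma_+$. As in \cite{Um}, we assume throughout that
\begin{align}\label{G}
\Gamma_+\mbox{ is compact.}
\end{align}
Thus $\Gamma_+$ and $\Gamma_{-,0}$ are unions of components of $\dO$, $\min_{\Gamma_+}g>0$, and $g^\pm\in C^{1+\theta}(\dO)$. Define
\begin{align*}
g_\delta=g^+-\delta g^-,\qquad
\delta_0=\frac{\int_{\dO}g^+}{\int_{\dO}g^-},\qquad
\eps=-\int_{\dO}g_\delta=(\delta-\delta_0)\int_{\dO}g^-.
\end{align*}
We write $(P_{\lambda,\delta})$ for \eqref{pr:w} with the weight $g_\delta$. Our first statement is an a priori estimate.

\begin{theorem}\label{thm1}
Let $\delta_n\searrow\delta_0$ and $\lambda_n\geq0$. Let $w_n$ be a positive solution of $(P_{\lambda_n,\delta_n})$, with mean value $t_n$ over $\dO$. Then
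\begin{align*}
\lambda_n\to0,\qquad t_n\to0,\qquad w_n/t_n\to1\ \mbox{ in }C(\cO).
\end{align*}
\end{theorem}

From it we deduce the main theorem of Umezu \cite[Theorem 1.2]{Um}, with an analytic curve in place of a smooth one.

\begin{theorem}\label{thm2}
If $\delta>\delta_0$ is close enough to $\delta_0$, there exist $\rho>0$ and a real analytic curve
\[
(-\rho,\lambda_1(g_\delta))\ni\lambda\longmapsto w_\lambda\in C^{2+\theta}(\cO)
\]
of positive solutions of $(P_{\lambda,\delta})$ with the following properties.
\begin{enumerate}\setlength{\itemsep}{0.1cm}
\item For $0<\lambda<\lambda_1(g_\delta)$, $w_\lambda$ is the only positive solution. For $\lambda\geq\lambda_1(g_\delta)$ there is none.
\item $w_\lambda\to0$ in $C^{2+\theta}(\cO)$ as $\lambda\nearrow\lambda_1(g_\delta)$. Hence the curve bifurcates subcritically from the zero solution.
\item $w_\lambda\to w_0$ in $C^{2+\theta}(\cO)$ as $\lambda\searrow0$, and $w_0$ is the only positive solution for $\lambda=0$.
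\end{enumerate}
\end{theorem}

The proof in \cite{Um}, which is the only earlier one known to us, obtains solutions by minimization on the Nehari manifold. It bounds all solutions by a blow-up argument from \cite{KLS}; such arguments end with a Liouville theorem in the half-space, see \cite{Hu}. It then estimates the second eigenvalue of a linearized problem to prove nondegeneracy. Finally, it continues each solution to $\lambda_1(g_\delta)$, where a Picone identity and local bifurcation theory give uniqueness.

Our proof writes
\begin{align}\label{ansatz}
w=t\bigl(1+(\lambda+s)\zeta\bigr),\qquad s=t^{p-1},\qquad \int_{\dO}\zeta=0.
\end{align}
In the unknowns $(\zeta,s)$ the problem is analytic and nondegenerate at $(\lambda,\delta)=(0,\delta_0)$. The whole curve, including its bifurcation point, lies in one neighborhood given by the implicit function theorem, and Theorem \ref{thm1} places every positive solution in that neighborhood.

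Several ingredients come from earlier work. That solutions become small as $\delta\searrow\delta_0$ is Umezu's observation \cite[Lemma 3.1]{Um}. Dividing the equation by the nonlinearity is a classical device for indefinite Neumann problems; see \cite{BPT}. Separating the mean value is the usual Lyapunov--Schmidt reduction near constants \cite{MN,RQU}, and removing the trivial branch by division goes back to \cite{CR}. The vector field in Lemma \ref{lem:energy}, and its combination with a Rellich--Pohozaev identity, appear in the rigidity theorem of Gu and Li for the ball \cite[Sections 2 and 3]{GL}, written there for $w^{1-p}$. They belong to the method of Obata, Gidas--Spruck \cite{GS} and Escobar \cite{Es}. Here the field gives an a priori bound on a general domain, and all the identities needed are derived below.

Section \ref{sec:2} proves Theorem \ref{thm1}. Section \ref{sec:3} proves Theorem \ref{thm2} and returns to \eqref{pr:v}.

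\section{Proof of Theorem \ref{thm1}}\label{sec:2}

We recall the classical linear theory of the Neumann problem \cite{GT,Mi}. Let
\[
X=\Bigl\{u\in C^{2+\theta}(\cO):\ \Delta u=0,\ \int_{\dO}u=0\Bigr\}.
\]
Then $\dn$ is an isomorphism from $X$ onto $\{\psi\in C^{1+\theta}(\dO):\int_{\dO}\psi=0\}$, and for $u\in X$,
\begin{align}
\|u\|_{C^{\alpha}(\cO)}&\leq C\|\dn u\|_{L^r(\dO)} &&\Bigl(1<r<\infty,\ \ 0<\alpha<1-\tfrac{N-1}{r}\Bigr),\label{Lr}\\
\|u\|_{C^{j+1+\theta}(\cO)}&\leq C\|\dn u\|_{C^{j+\theta}(\dO)} &&(j=0,1).\label{Sch}
\end{align}
In particular, positive solutions belong to $C^{2+\theta}(\cO)$.

In this section $\delta_0<\delta\leq\delta_0+1$, $\lambda\geq0$, and $w$ is a positive solution of $(P_{\lambda,\delta})$. The positive constants $c,C$, and those implied by $O(\cdot)$, do not depend on $\delta$, $\lambda$ or $w$. We set $h(t)=\lambda t+t^p$.

\subsection{Smallness in $L^p$}

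\begin{lem}\label{lem:small}
We have $\lambda\leq C\eps$ and $\displaystyle\max_{\Gamma_{-,0}}w+\int_{\dO}w^p\leq C\eps^{1/(p-1)}$.
\end{lem}

\begin{proof}
By \eqref{G}, there is a smooth $\chi:\cO\to[0,1]$ equal to $1$ near $\Gamma_+$ and to $0$ near $\Gamma_{-,0}$. The support $K$ of $\nabla\chi$ is a compact subset of $\Omega$. Testing the equation with $1/h(w)$ gives
\[
\int_\Omega\frac{h'(w)}{h(w)^2}|\nabla w|^2=\eps.
\]
Testing with $\chi/h(w)$, dropping a nonpositive term and using the Cauchy--Schwarz inequality, we get
\[
0<\int_{\Gamma_+}g\leq\int_\Omega\frac{\nabla\chi\cdot\nabla w}{h(w)}
\leq\eps^{1/2}\Bigl(\int_K\frac{|\nabla\chi|^2}{h'(w)}\Bigr)^{1/2}.
\]
Hence $\lambda+p\min_Kw^{p-1}=\min_Kh'(w)\leq C\eps$. This bounds $\lambda$, and Harnack's inequality gives $m:=\max_Kw\leq C\eps^{1/(p-1)}$.

The open set $\{x\in\Omega\setminus K:\chi(x)=0\}$ is bounded by $\Gamma_{-,0}$ and a part of $K$. Since $\dn w\leq0$ on $\Gamma_{-,0}$, the maximum principle and Hopf's lemma in this set give $w\leq m$ on $\Gamma_{-,0}$. Finally, by Green's formula,
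\[
c\int_{\Gamma_+}w^p\leq\int_{\Gamma_+}\dn w=-\int_Kw\,\Delta\chi\leq Cm.\qedhere
\]
\end{proof}

\subsection{Boundedness in $L^{p+1}$}

The next lemma is needed only for $N\geq3$. In that case \eqref{sub} implies $1<p<3$.

\begin{lem}\label{lem:energy}
If $N\geq3$, then $\int_{\dO}w^{p+1}\leq C$.
\end{lem}

\begin{proof}
Put
\begin{gather*}
a=w^{\frac{1-p}{2}}|D^2w|,\qquad b=w^{-\frac{p+1}{2}}|\nabla w|^2,\qquad f=w^{1-p}|\nabla w|^2,\\
J=\int_\Omega(a^2+b^2),\qquad T=1+\int_{\dO}f.
\end{gather*}
On $\Gamma_+$ we have $\dn w\geq cw^p$, so $f\geq cw^{p+1}$. By Lemma \ref{lem:small}, $\lambda\leq C$, and $w\leq C$ on $\Gamma_{-,0}$. Using also $\int_\Omega|\nabla w|^2=\int_{\dO}w\,\dn w$ and Friedrichs' inequality, we obtain
\begin{align}\label{T}
\int_{\dO}w^{p+1}+\int_\Omega\bigl(|\nabla w|^2+w^2\bigr)\leq CT.
\end{align}
It therefore suffices to bound $T$. We first prove $J\leq CT$ by means of the vector field
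\[
Y=w^{1-p}D^2w\,\nabla w-\frac{p+1}{2}\,w^{-p}|\nabla w|^2\nabla w.
\]

\smallskip
\emph{Step 1: the divergence.} Since $w$ is harmonic,
\[
\dv Y=a^2-2p\,w^{-p}D^2w(\nabla w,\nabla w)+\frac{p(p+1)}{2}\,b^2.
\]
As $D^2w$ is trace free, it pairs only with the trace free part of $\nabla w\otimes\nabla w$, whose norm is $(1-1/N)^{1/2}|\nabla w|^2$. Thus
\[
\dv Y\geq a^2-2p\Bigl(1-\frac1N\Bigr)^{1/2}ab+\frac{p(p+1)}{2}\,b^2.
\]
This quadratic form is positive definite exactly when $2p(1-1/N)<p+1$, which is \eqref{sub}. Both $Y$ and $\dv Y$ are continuous up to the boundary, so
\begin{align}\label{int}
cJ\leq\int_{\dO}Y\cdot\nu.
\end{align}

\smallskip
\emph{Step 2: the flux.} Let $\nabla'$ and $\Delta'$ be the gradient and the Laplacian of $\dO$. Up to curvature terms, $D^2w(\nabla'w,\nu)$ equals $\nabla'w\cdot\nabla'(\dn w)$, and $D^2w(\nu,\nu)$ equals $-\Delta'w$ because $\Delta w=0$. The errors are $O(|\nabla w|^2)$ and $O(|\nabla w|)$, respectively. Hence
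\[
D^2w(\nabla w,\nu)=\nabla'w\cdot\nabla'(\dn w)-\dn w\,\Delta'w+O(|\nabla w|^2).
\]
Insert $\dn w=kw^p$, where $k=g_\delta(1+\lambda w^{1-p})$, to find
\[
Y\cdot\nu=pk|\nabla'w|^2+w\nabla'k\cdot\nabla'w-kw\,\Delta'w-\frac{p+1}{2}\,k|\nabla w|^2+O(f).
\]
Integrating the third term by parts on $\dO$ gives
\begin{align}\label{flux}
\int_{\dO}Y\cdot\nu=\frac{p+1}{2}\int_{\dO}k\bigl(|\nabla'w|^2-(\dn w)^2\bigr)+2\int_{\dO}w\nabla'k\cdot\nabla'w+O(T).
\end{align}
The second integral on the right is $O(T)$ by \eqref{T}, because $0<3-p<p+1$ and
\[
|w\nabla'k\cdot\nabla'w|\leq C\bigl(w^{\frac{p+1}{2}}+w^{\frac{3-p}{2}}\bigr)f^{1/2}+Cf\leq C(1+w^{p+1}+f).
\]
In the first integral we may replace $k$ by $g_\delta$ at a cost $O(T)$, since $|k-g_\delta|\,|\nabla w|^2\leq Cf$. Extend $g_\delta\nu$ to a vector field $\xi$ with $\|\xi\|_{C^1(\cO)}\leq C$. The divergence theorem for $|\nabla w|^2\xi-2(\xi\cdot\nabla w)\nabla w$ yields Rellich's identity
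\[
\int_{\dO}g_\delta\bigl(|\nabla'w|^2-(\dn w)^2\bigr)=\int_\Omega\bigl(|\nabla w|^2\dv\xi-2D\xi(\nabla w,\nabla w)\bigr),
\]
whose right side is $O(T)$ by \eqref{T}. So \eqref{int} and \eqref{flux} give $J\leq CT$.

\smallskip
\emph{Step 3: absorption.} Since $f=b\,w^{(3-p)/2}$, H\"older's inequality and \eqref{T} show that
\[
\int_\Omega f\leq CJ^{1/2}\Bigl(\int_\Omega w^2\Bigr)^{\frac{3-p}{4}}\leq CT^{\frac{5-p}{4}}.
\]
Moreover $|\nabla f|\leq C(a+b)f^{1/2}$. The trace inequality in $W^{1,1}(\Omega)$ now gives
\[
T\leq1+C\int_\Omega(f+|\nabla f|)\leq1+CT^{\frac{5-p}{4}}+CT^{\frac{9-p}{8}}.
\]
Both exponents are less than $1$, so $T\leq C$.
\end{proof}

\noindent\emph{End of proof of Theorem \ref{thm1}.}
Lemma \ref{lem:small} shows that $\lambda_n\to0$ and that $w_n\to0$ in $L^p(\dO)$. In particular $t_n\to0$. If $N\leq2$, take $r=\frac{p}{p-1}$. If $N\geq3$, use \eqref{sub} to take $r$ with $N-1<r<\frac{p+1}{p-1}$. In both cases $r>\max\{1,N-1\}$ and
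\begin{align}\label{pot}
\|w_n^{p-1}\|_{L^r(\dO)}\to0,
\end{align}
where for $N\geq3$ we use Lemma \ref{lem:energy} and H\"older's inequality. By \eqref{Lr},
\begin{align*}
\|w_n-t_n\|_{C(\cO)}&\leq C\bigl(\lambda_n+\|w_n^{p-1}\|_{L^r(\dO)}\bigr)\|w_n\|_{C(\cO)}\\
&\leq o(1)\bigl(t_n+\|w_n-t_n\|_{C(\cO)}\bigr).
\end{align*}
Therefore $\|w_n-t_n\|_{C(\cO)}=o(t_n)$. \qed

\begin{rem}
Lemma \ref{lem:energy} serves only to obtain \eqref{pot}. It can be omitted when $(N-2)p<N-1$, and also if one grants the uniform bound that \cite{Um} obtains by blow-up.
\end{rem}

\section{Proof of Theorem \ref{thm2}}\label{sec:3}

\subsection{The new unknowns}

The function $Q(z)=((1+z)^p-1)/z$ is given by a power series for $|z|<1$, and $Q(0)=p$. It therefore acts analytically near $0$ in the Banach algebras $C^\theta(\dO)$ and $C^{1+\theta}(\dO)$. For $\zeta\in X$ and real $s,\lambda,\delta$ with $\|(\lambda+s)\zeta\|_{C(\cO)}<1$, define on $\dO$
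\begin{align}\label{F}
R=\zeta\bigl[\lambda+sQ((\lambda+s)\zeta)\bigr],\qquad
\mathcal{F}(\zeta,s,\lambda,\delta)=\dn\zeta-g_\delta(1+R).
\end{align}
If $t>0$ and $w$ is given by \eqref{ansatz}, then $h(t)=t(\lambda+s)$ and
\begin{align}\label{equiv}
h(w)=h(t)(1+R),\qquad \dn w-g_\delta h(w)=h(t)\,\mathcal{F}(\zeta,s,\lambda,\delta).
\end{align}

Since $\int_{\dO}g_{\delta_0}=0$, there is $\zeta_0\in X$ with $\dn\zeta_0=g_{\delta_0}$. It is not constant, so
\[
A:=\int_{\dO}g_{\delta_0}\zeta_0=\int_\Omega|\nabla\zeta_0|^2>0.
\]
The map $\mathcal{F}$, with values in $C^{1+\theta}(\dO)$, is analytic near $(\zeta_0,0,0,\delta_0)$ and vanishes at this point. Its derivative there with respect to $(\zeta,s)$ is
\[
X\times\mathbb{R}\ni(\phi,\sigma)\longmapsto\dn\phi-p\sigma g_{\delta_0}\zeta_0\in C^{1+\theta}(\dO).
\]
This is an isomorphism: to reach $\psi$, one must take $\sigma=-(pA)^{-1}\int_{\dO}\psi$, and then $\phi$ is determined by a solvable Neumann problem.

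By the analytic implicit function theorem, there are a neighborhood $V$ of $(\zeta_0,0)$ in $X\times\mathbb{R}$ and a square $I=\{|\lambda|\leq\rho,\ |\delta-\delta_0|\leq\rho\}$ such that the zeros of $\mathcal{F}$ in $V\times I$ form the graph of an analytic map
\[
(\zeta,s)=\bigl(Z(\lambda,\delta),S(\lambda,\delta)\bigr).
\]
On $I$ we have $\|(\lambda+S)Z\|_{C(\cO)}<1$, and $Z-\zeta_0$ and $S$ are $O(|\lambda|+|\eps|)$. Integrating $\mathcal{F}=0$ over $\dO$ gives
\begin{align}\label{exp}
\eps=\int_{\dO}g_\delta R=A\bigl(\lambda+pS(\lambda,\delta)\bigr)+O(\lambda^2+\eps^2).
\end{align}

\subsection{Existence and asymptotics}

By \eqref{exp}, $\partial_\lambda S(0,\delta_0)=-1/p$. After decreasing $\rho$ we have $\partial_\lambda S<0$ on $I$, and so $S(\rho,\delta_0)<0$. For $\delta>\delta_0$ close to $\delta_0$, continuity and \eqref{exp} give $S(\rho,\delta)<0<S(0,\delta)$. Hence $S(\cdot,\delta)$ has exactly one zero $\Lambda\in(0,\rho)$, and it is positive precisely to the left of $\Lambda$.

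We check that $\Lambda=\lambda_1(g_\delta)$. For $s=0$, the equation $\mathcal{F}=0$ shows that the positive harmonic function $\varphi=1+\Lambda Z(\Lambda,\delta)$ satisfies $\dn\varphi=\Lambda g_\delta\varphi$. So $\Lambda$ is a positive principal eigenvalue. It is also the smallest positive eigenvalue. Indeed, if $\psi$ is an eigenfunction for $\mu>0$, then $\mu\int_{\dO}g_\delta\psi^2=\int_\Omega|\nabla\psi|^2>0$, and testing the equation for $\varphi$ with $\psi^2/\varphi$ gives
\[
(\mu-\Lambda)\int_{\dO}g_\delta\psi^2=\int_\Omega\varphi^2|\nabla(\psi/\varphi)|^2\geq0.
\]

For $-\rho<\lambda<\lambda_1(g_\delta)$ we now define
\begin{align}\label{curve}
w_\lambda=S^{\frac{1}{p-1}}\bigl(1+(\lambda+S)Z\bigr),\qquad (Z,S)=(Z,S)(\lambda,\delta).
\end{align}
By \eqref{equiv}, this is a positive solution of $(P_{\lambda,\delta})$. It depends analytically on $\lambda$ in $C^{2+\theta}(\cO)$, in particular across $\lambda=0$. It tends to $0$ in $C^{2+\theta}(\cO)$ as $\lambda\nearrow\lambda_1(g_\delta)$, because $S\to0$. This proves (ii) and the convergence in (iii).

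\subsection{Uniqueness}

It remains to show that, for $\delta>\delta_0$ close to $\delta_0$, every positive solution with $\lambda\geq0$ lies on the curve \eqref{curve}. Suppose not. Then there are $\delta_n\searrow\delta_0$, $\lambda_n\geq0$ and positive solutions $w_n$ of $(P_{\lambda_n,\delta_n})$ that do not lie on the corresponding curves. Let $t_n$ be the mean of $w_n$ over $\dO$, and put
\[
s_n=t_n^{p-1},\qquad \zeta_n=\frac{w_n/t_n-1}{\lambda_n+s_n}\in X.
\]
By Theorem \ref{thm1}, $\lambda_n\to0$, $s_n\to0$, and $(\lambda_n+s_n)\zeta_n\to0$ uniformly. For large $n$, \eqref{equiv} therefore gives $\mathcal{F}(\zeta_n,s_n,\lambda_n,\delta_n)=0$, that is,
\[
\dn(\zeta_n-\zeta_0)=g_{\delta_n}-g_{\delta_0}+g_{\delta_n}R_n,
\]
with $R_n$ as in \eqref{F}.

Again by \eqref{equiv}, $1+R_n$ is a convex combination of $w_n/t_n$ and $(w_n/t_n)^p$. So $R_n\to0$ uniformly, and \eqref{Lr} with large $r$ gives $\zeta_n\to\zeta_0$ in $C^\theta(\cO)$. Then \eqref{F} gives $R_n\to0$ in $C^\theta(\dO)$, and \eqref{Sch} gives $\zeta_n\to\zeta_0$ in $C^{1+\theta}(\cO)$. Repeating this step once, we find that $\zeta_n\to\zeta_0$ in $X$.

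Thus $(\zeta_n,s_n,\lambda_n,\delta_n)\in V\times I$ for large $n$, so that $(\zeta_n,s_n)=(Z,S)(\lambda_n,\delta_n)$. Since $s_n>0$, we have $\lambda_n<\lambda_1(g_{\delta_n})$, and $w_n$ is given by \eqref{curve}. This contradiction proves (i) and the uniqueness in (iii), and Theorem \ref{thm2} follows. \qed

\medskip
The substitution $v=\lambda^{-1/(p-1)}w$ gives the corresponding result of \cite{Um} for the original problem.

\begin{cor}
Let $\delta>\delta_0$ be close to $\delta_0$. Problem \eqref{pr:v} with the weight $g_\delta$ has exactly one positive solution $v_\lambda$ for $0<\lambda<\lambda_1(g_\delta)$, and none for $\lambda\geq\lambda_1(g_\delta)$. The map $\lambda\mapsto v_\lambda\in C^{2+\theta}(\cO)$ is analytic. In this space, $v_\lambda\to0$ as $\lambda\nearrow\lambda_1(g_\delta)$, and $\lambda^{1/(p-1)}v_\lambda\to w_0$ as $\lambda\searrow0$.
\end{cor}

\begin{thebibliography}{99}

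\bibitem{BPT} C. Bandle, M. A. Pozio and A. Tesei, Existence and uniqueness of solutions of nonlinear Neumann problems, Math. Z. 199 (1988), 257--278.

\bibitem{CR} M. G. Crandall and P. H. Rabinowitz, Bifurcation from simple eigenvalues, J. Funct. Anal. 8 (1971), 321--340.

\bibitem{Es} J. F. Escobar, Uniqueness theorems on conformal deformation of metrics, Sobolev inequalities, and an eigenvalue estimate, Comm. Pure Appl. Math. 43 (1990), 857--883.

\bibitem{GS} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, Comm. Pure Appl. Math. 34 (1981), 525--598.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, Elliptic Partial Differential Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{GL} P. Gu and H. Li, A proof of Guo-Wang's conjecture on the uniqueness of positive harmonic functions in the unit ball, arXiv:2306.15565.

\bibitem{Hu} B. Hu, Nonexistence of a positive solution of the Laplace equation with a nonlinear boundary condition, Differential Integral Equations 7 (1994), 301--313.

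\bibitem{KLS} C.-G. Kim, Z.-P. Liang and J.-P. Shi, Existence of positive solutions to a Laplace equation with nonlinear boundary condition, Z. Angew. Math. Phys. 66 (2015), 3061--3083.

\bibitem{MN} G. F. Madeira and A. S. do Nascimento, Bifurcation of stable equilibria under nonlinear flux boundary condition with null average weight, J. Math. Anal. Appl. 441 (2016), 121--139.

\bibitem{Mi} C. Miranda, Partial Differential Equations of Elliptic Type, 2nd ed., Springer, 1970.

\bibitem{RQU} H. Ramos Quoirin and K. Umezu, An indefinite concave-convex equation under a Neumann boundary condition I, arXiv:1603.04940.

\bibitem{Um} K. Umezu, Uniqueness of a positive solution for the Laplace equation with indefinite superlinear boundary condition, arXiv:2107.07719.

\end{thebibliography}

\end{document}
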